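\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\title{Conformal metrics on $\rn$ with constant $Q$-curvature:\\ sharp volume range and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solution of
\[
(-\Delta)^{n/2}u=\pm(n-1)!\,e^{nu}\ \text{ in }\rn,\qquad V:=\int_{\rn}e^{nu}dx<\infty,\qquad n\ge3,
\]
is a logarithmic potential minus a polynomial $P$. We ask which pairs $(P,V)$ occur, and how often. For the positive sign we show that every non-constant $P$ of degree less than $n$ which is bounded from below occurs. If $P$ is convex and depends on exactly $k\ge1$ linear coordinates, the possible volumes are precisely those with $1-\frac kn<V/|S^n|<1$. If $P$ is quadratic, the solution is unique up to the translations preserving $P$. This classifies all finite-volume solutions in $\R^3$ and $\R^4$. For the negative sign we determine all pairs $(P,V)$ and prove uniqueness in every dimension.
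\end{abstract}

\section{Introduction}

Let $n\ge3$. This paper is about the solutions of
\begin{equation}\label{pos}
(-\Delta)^{n/2}u=(n-1)!\,e^{nu}\quad\text{in }\rn
\end{equation}
and of
\begin{equation}\label{neg}
(-\Delta)^{n/2}u=-(n-1)!\,e^{nu}\quad\text{in }\rn
\end{equation}
such that
\begin{equation}\label{vol}
V:=\int_{\rn}e^{nu}dx<\infty .
\end{equation}
They describe the metrics $e^{2u}|dx|^2$ of volume $V$ and constant $Q$-curvature $\pm(n-1)!$. For odd $n$ we require $(1+|x|)^{-2n}u\in L^1$ and read the equations in the sense of tempered distributions, as in \cite{Hy2}.

The spherical solutions $u=\log\frac{2\lambda}{1+\lambda^2|x-x_0|^2}$ solve \eqref{pos} with $V=|S^n|$. Chang and Chen \cite{CC} found that there are others. Their structure is as follows, where $\jb x:=\sqrt{1+|x|^2}$.

\medskip
\noindent\textbf{Theorem A (\cite{Lin,M1,M2,JMMX,Hy2})} \emph{A function $u$ satisfying \eqref{vol} solves \eqref{pos} (upper sign) or \eqref{neg} (lower sign) if and only if
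\begin{equation}\label{rep}
u(x)=\mp\frac{2}{|S^n|}\int_{\rn}\log\frac{|x-y|}{\jb y}\,e^{nu(y)}dy-P(x)+C
\end{equation}
with a polynomial $P$ of degree at most $n-1$. Such a function is smooth. In the case of \eqref{pos}, $P$ is bounded from below, and it is constant exactly when $u$ is spherical.}

\medskip
For odd $n$, the representation and the regularity are proved in \cite[Section 2]{Hy2} by arguments which do not depend on the sign. When \eqref{vol} and \eqref{rep} hold we say that $u$ has \emph{data} $(P,V)$. The expected asymptotic behavior is
\begin{equation}\label{asym}
u(x)=-\alpha\log|x|-P(x)+C+o(1)\quad\text{as }|x|\to\infty,\qquad \alpha:=\pm\frac{2V}{|S^n|}.
\end{equation}

Wei and Ye for $n=4$, and Hyder and Martinazzi for even $n$, proved the following partial converse under the assumption $x\cdot\nabla P\to\infty$. Hyder removed that assumption and covered odd $n$; see also \cite{KW}.

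\medskip
\noindent\textbf{Theorem B (\cite{WY,HM,Hy1})} \emph{Let $\deg P\le n-1$ and $P(x)\to\infty$ as $|x|\to\infty$. Then \eqref{pos} has a solution satisfying \eqref{vol} and \eqref{asym} for each $V\in(0,|S^n|)$, and \eqref{neg} has one for each $V>0$.}

\medskip
The polynomials of Theorem A need not tend to infinity. Hyder and Martinazzi \cite{HM} observed that \eqref{asym} forces
\begin{equation}\label{int}
\int_{\rn\setminus B_1}e^{-n(P+\alpha\log|x|)}dx<\infty ,
\end{equation}
and asked whether \eqref{int} is sufficient, in the negative case or in the positive case with $V<|S^n|$.

For a polynomial $P$ bounded from below we set
\[
L_P:=\{\xi\in\rn:\xi\cdot\nabla P\equiv0\},\qquad k(P):=n-\dim L_P,
\]
\[
d(P):=\inf\Big\{s\ge0:\ \sup_{y\in\rn,\ r\ge1}r^{-s}\int_{B_r(y)}e^{-nP}dx<\infty\Big\}.
\]
By Lemma \ref{dP} below, $d(P)=0$ if $P\to\infty$, $d(P)=n-k(P)$ if $P$ is convex, and $d(P)\le n-1$ whenever $P$ is not constant.

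\begin{thm}\label{T1}
Let $P$ be a non-constant polynomial of degree at most $n-1$, bounded from below. If
\[
\frac{d(P)}n<\frac V{|S^n|}<1,
\]
then \eqref{pos} has a solution with data $(P,V)$, and it satisfies \eqref{asym}. If $P$ is convex, then \eqref{pos} has a solution with data $(P,V)$ if and only if
\begin{equation}\label{range}
1-\frac{k(P)}n<\frac V{|S^n|}<1 .
\end{equation}
\end{thm}

Thus every polynomial allowed by Theorem A occurs. Moreover, a volume $V$ can be combined with \emph{all} the non-constant ones exactly when $1-\frac1n<V/|S^n|<1$, as the example $P=x_1^2$ shows. For this $P$, condition \eqref{int} only says $V/|S^n|>\frac12(1-\frac1n)$. So in the positive case the answer to the question of \cite{HM} is no. The upper bound in \eqref{range} is the usual Pohozaev obstruction, compare \cite{Lin,Hy3}. To our recollection degenerate quadratic polynomials in $\R^4$ are also discussed in \cite{WY}, and we claim no priority for existence alone in that case.

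Our main result is that, for quadratic $P$, the data determine the solution. No symmetry, minimality or non-degeneracy is assumed.

\begin{thm}\label{T2}
Let $P$ have degree $2$ and be bounded from below, and let $V$ satisfy \eqref{range}. Then the solution of \eqref{pos} with data $(P,V)$ is unique up to translations by vectors of $L_P$.
\end{thm}

For $n\le4$ every polynomial of degree less than $n$ which is bounded from below is constant or quadratic. We can therefore complete the results of Lin \cite{Lin} and of Jin, Maalaoui, Martinazzi and Xiong \cite{JMMX} to a full list.

\begin{cor}
Let $n\in\{3,4\}$. Up to rigid motions, the non-spherical solutions of \eqref{pos}, \eqref{vol} are in one-to-one correspondence with the parameters
\[
k\in\{1,\dots,n\},\qquad a_1\ge\dots\ge a_k>0,\qquad \Big(1-\frac kn\Big)|S^n|<V<|S^n| .
\]
The corresponding solution satisfies \eqref{asym} with $P=\sum_{l\le k}a_lx_l^2$.
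\end{cor}

The closest uniqueness results we know concern dimension one \cite{AL} and radial normal solutions of the singular equation \cite{LLWY}.

\medskip
We turn to negative curvature. For an arbitrary polynomial $P$ let
\[
s(P):=\sup\Big\{s\in\R:\int_{\rn}e^{-nP}\jb x^sdx<\infty\Big\}\in[-\infty,\infty].
\]
The results of Huang, Ye and Zhou, applied to the curvature $-(n-1)!e^{-nP}$, give:

\medskip
\noindent\textbf{Theorem C (\cite{HYZ})} \emph{Let $n$ be even, and let $P$ be bounded from below with $\deg P\le n-2$. Then \eqref{neg} has a solution with data $(P,V)$ satisfying \eqref{asym} if $2nV<s(P)|S^n|$, and no solution with these data if $2nV>s(P)|S^n|$.}

\medskip
They leave the borderline case open. We settle it for \eqref{neg}, include odd dimensions, and add uniqueness.

\begin{thm}\label{T3}
Let $P$ be any polynomial of degree at most $n-1$ and let $V>0$. Then \eqref{neg} has a solution with data $(P,V)$ if and only if
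\[
2nV\le s(P)|S^n|,
\]
and this solution is unique. It satisfies \eqref{asym} if and only if the inequality is strict, which is equivalent to \eqref{int}. In the case of equality, \eqref{asym} holds with $o(\log|x|)$ in place of $C+o(1)$.
\end{thm}

The borderline case does occur: $s(P)=n-2$ for $P=(1+x_1^2)(x_2^2+\dots+x_n^2)$ and $n\ge5$.

Two questions on \eqref{pos} remain open, both for $n\ge5$ only. We do not determine the exact set of volumes for a general non-convex $P$, and we do not prove uniqueness when $\deg P\ge4$.

\medskip
\noindent\textbf{Notation} The letter $C$ stands for constants which may vary. Integrals without a domain are over $\rn$. A \emph{density} is a probability density on $\rn$, and weak convergence is tested against bounded continuous functions. Inequalities between vectors are componentwise, and $\E$ denotes expectation.

\section{Strategy of the proof of Theorems \ref{T1} and \ref{T2}}\label{strategy}

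Put
\[
\beta:=\frac{nV}{|S^n|},\qquad W:=nP,\qquad \rho:=\frac{e^{nu}}V,\qquad U_\sigma(x):=\int\log\frac{|x-y|}{\jb y}\,\sigma(y)dy .
\]
By Theorem A, the solutions of \eqref{pos} with data $(P,V)$ correspond to the densities $\rho$ such that
\begin{equation}\label{mf}
\rho=c\,e^{-W-2\beta U_\rho}\quad\text{for some }c>0 .
\end{equation}
Until the end of Section \ref{mixtures} we assume $W\ge0$, as we may. The next two lemmas are proved in the appendix.

\begin{lem}\label{decay}
If $\rho$ solves \eqref{mf} and $2\beta>d(P)$, then $U_\rho-\log\jb x$ is bounded and has a limit at infinity. In particular \eqref{asym} holds and $\rho\le Ce^{-W}\jb x^{-2\beta}$.
\end{lem}

\begin{lem}[Pohozaev identities]\label{poho}
Let $\rho$ solve \eqref{mf}, and let $\Pi$ be an orthogonal projection such that $\Pi x\cdot\nabla W$ is bounded from below. Then
\[
\int(\Pi x\cdot\nabla W)\rho\,dx+\beta\iint\frac{|\Pi(x-y)|^2}{|x-y|^2}\rho(x)\rho(y)\,dxdy=\rank\Pi .
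\]
\end{lem}

We obtain solutions by minimizing a free energy. This point of view comes from statistical mechanics; see \cite{CK} for its use in conformal geometry.

\begin{defn}
Let $\X$ be the set of densities $\sigma$ such that $\sigma\log\jb x$ and $\sigma\log(\sigma e^W)$ are integrable. For $\sigma,\tau\in\X$ set
\[
\mathcal I(\sigma,\tau):=\iint\log|x-y|\,\sigma(x)\tau(y)\,dxdy,\qquad
F(\sigma):=\int\sigma\log(\sigma e^W)dx+\beta\,\mathcal I(\sigma,\sigma),
\]
\[
T\sigma:=\frac{e^{-W-2\beta U_\sigma}}{\int e^{-W-2\beta U_\sigma}dx}.
\]
\end{defn}

\begin{prop}\label{free}
Let $d(P)<\beta<n$.
\begin{itemize}
\item[(i)] $T$ maps $\X$ into itself, and $F(T\sigma)<F(\sigma)$ unless $T\sigma=\sigma$.
\item[(ii)] $F$ is bounded from below. If $\sigma_i\in\X$ converge weakly to a probability measure $\sigma$ and $F(\sigma_i)\le C$, then $\sigma\in\X$ and $F(\sigma)\le\liminf F(\sigma_i)$.
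\item[(iii)] A sequence with $F(\sigma_i)\le C$ is tight after suitable translations by vectors of $L_P$.
\end{itemize}
\end{prop}

This is proved in Section \ref{energy}.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $d(P)<\beta<n$. Since $F$ is invariant under translations along $L_P$, it has a minimizer by (ii) and (iii). By (i) the minimizer solves \eqref{mf}, and Lemma \ref{decay} gives \eqref{asym}.

Now let $P$ be convex, so that $d(P)=n-k(P)$, and let $\rho$ solve \eqref{mf}. By Lemma \ref{dP} we may assume that $P$ attains its minimum at $0$. Then $x\cdot\nabla W\ge W-W(0)>0$ almost everywhere, and Lemma \ref{poho} with $\Pi=\mathrm{Id}$ gives $\beta<n$. If $\Pi$ is the projection onto $L_P\ne\rn$, the first integral in Lemma \ref{poho} vanishes and the double integral is less than $1$. Hence $\beta>n-k(P)$.
\end{proof}

\noindent\textbf{Remark.} Lemma \ref{poho} also gives $V\le(1-\inf x\cdot\nabla P)|S^n|$. Hence there is no polynomial in the class considered in \cite{HM} for which all volumes can be prescribed in \eqref{pos}.

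\medskip
For Theorem \ref{T2} we may assume, after a rigid motion, that
\begin{equation}\label{quad}
W=\sum_{l=1}^na_lx_l^2,\qquad a_1,\dots,a_k>0,\quad a_l=0\ \text{ for }l>k,\qquad n-k<\beta<n .
\end{equation}
The idea is to show that all solutions lie in an ordered set on which $T$ is monotone.

\begin{defn}
For $h\in(0,\infty)^n$ let $\Gamma_h(x):=\prod_l\sqrt{h_l/\pi}\,e^{-h_lx_l^2}$. A \emph{Gaussian mixture} is a density $\E\Gamma_h$, where $h$ is a random vector in $(0,\infty)^n$. We write $\sigma^1\preceq\sigma^2$ if $\sigma^j=\E\Gamma_{h^j}$ for random vectors with $h^1\le h^2$ almost surely.
\end{defn}

Note that $\E\Gamma_h$ is the law of the vector with components
\begin{equation}\label{law}
X_l=\xi_l/\sqrt{2h_l},
\end{equation}
where $\xi$ is a standard Gaussian vector independent of $h$.

\begin{lem}\label{closed}
If $\sigma^1_i\preceq\sigma^2_i$ and $\sigma^j_i$ converges weakly to a density $\sigma^j$ for $j=1,2$, then $\sigma^1\preceq\sigma^2$.
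\end{lem}

\begin{proof}
The limits do not charge the coordinate hyperplanes, so the laws of $\log|X_l|$ under $\sigma_i^j$ are tight. By \eqref{law} the pairs $(h^1_i,h^2_i)$ are then tight in $(0,\infty)^{2n}$. Any limit in law represents $\sigma^1,\sigma^2$ and is ordered.
\end{proof}

The two main steps are proved in Section \ref{mixtures}. Both assume \eqref{quad}.

\begin{prop}\label{GM}
Every solution of \eqref{mf} is, after a translation along $L_P$, a Gaussian mixture.
\end{prop}

\begin{prop}\label{mono}
If $\sigma^1,\sigma^2\in\X$ and $\sigma^1\preceq\sigma^2$, then $T\sigma^1\preceq T\sigma^2$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\rho^1,\rho^2$ solve \eqref{mf}. By Lemma \ref{decay} they belong to $\X$. By Proposition \ref{GM} we can assume $\rho^j=\E\Gamma_{h^j}$. Consider
\[
\mathcal A:=\{\sigma\in\X:\ \rho^1\preceq\sigma,\ \rho^2\preceq\sigma\}.
\]
By \eqref{law} and Lemma \ref{decay}, $\rho^1\preceq\sigma$ implies
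\begin{equation}\label{mom}
\int(W+\log\jb x)\,\sigma\,dx\le\int(W+\log\jb x)\,\rho^1dx<\infty .
\end{equation}

We check that $\mathcal A\neq\emptyset$. Define $h^1,h^2$ on one probability space, let $h$ be their componentwise maximum, and let $\sigma=\E\Gamma_h$. Lemma \ref{decay} gives $\rho^j\log|x_l|\in L^1$, so $\E|\log h^j_l|<\infty$ by \eqref{law}. By convexity,
\[
\int\sigma\log^+\sigma\,dx\le\E\int\Gamma_h\log^+\Gamma_h\,dx\le\tfrac12\sum_l\E\log^+h_l<\infty .
\]
Also $\sigma\log^-\sigma\le(n+1)\sigma\log\jb x+\jb x^{-n-1}$. With \eqref{mom} this gives $\sigma\in\mathcal A$.

By \eqref{mom} the set $\mathcal A$ is tight. By Proposition \ref{free}(ii) and Lemma \ref{closed}, $F$ attains its minimum over $\mathcal A$ at some $\sigma$. Proposition \ref{mono} gives $\rho^j=T\rho^j\preceq T\sigma$, that is $T\sigma\in\mathcal A$. By Proposition \ref{free}(i), $\sigma$ solves \eqref{mf}.

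It remains to see that two ordered solutions $\E\Gamma_h$ and $\E\Gamma_{h'}$, with $h\le h'$, coincide. Lemma \ref{poho} with $\Pi=\mathrm{Id}$ gives
\[
\sum_{l\le k}a_l\,\E\frac1{h_l}=n-\beta=\sum_{l\le k}a_l\,\E\frac1{h'_l},
\]
so $h_l=h_l'$ almost surely for $l\le k$. If $k<n$, let $(\tilde h,\tilde h')$ be an independent copy of $(h,h')$, and set $\tau_l=1/h_l+1/\tilde h_l$ and $\tau_l'=1/h'_l+1/\tilde h'_l$. Lemma \ref{poho} with the projection onto $L_P$ gives
\[
\E\,\frac{\sum_{l>k}\tau_l\xi_l^2}{\sum_l\tau_l\xi_l^2}=\frac{n-k}\beta=\E\,\frac{\sum_{l>k}\tau'_l\xi_l^2}{\sum_l\tau'_l\xi_l^2}.
\]
Here $\tau\ge\tau'$, with equality for $l\le k$, and the quotient is strictly increasing in $\tau_l$ for $l>k$. Hence $\tau=\tau'$ and $h=h'$ almost surely. We conclude that $\rho^1=\sigma=\rho^2$.
\end{proof}

\section{The free energy and proof of Proposition \ref{free}}\label{energy}

Let $H(\sigma|m):=\int\log\frac{d\sigma}{dm}\,d\sigma$ be the entropy of a probability measure $\sigma$ relative to a finite measure $m$, with $H=\infty$ unless $\sigma\ll m$. We recall that
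\begin{equation}\label{DV}
H(\sigma|m)\ge\int\varphi\,d\sigma-\log\int e^\varphi dm
\end{equation}
for measurable $\varphi$ bounded from below, and that $H$ is the supremum of the right-hand side over bounded continuous $\varphi$. In particular $H(\sigma|m)\ge-\log m(\rn)$, and $H$ is jointly lower semicontinuous under weak convergence.

Define $m_y:=|x-y|^{-\beta}e^{-W(x)}dx$ and fix $s\in(d(P),\beta)$. Since $\int_{B_r(y)}e^{-W}dx\le C\min(r^n,r^s)$, a dyadic decomposition gives, for $0<\varepsilon<\min(n-\beta,\beta-s)$,
\begin{equation}\label{frost}
\sup_y\int e^{\varepsilon|\log|x-y||}\,dm_y(x)<\infty .
\end{equation}
It follows that $y\mapsto m_y$ is bounded and continuous in total variation.

\begin{lem}\label{escape}
We have $m_y(\rn)\to0$ as $\dist(y,L_P)\to\infty$.
\end{lem}

\begin{proof}
Let $\dist(y_i,L_P)\to\infty$. By Lemma \ref{orbit} the norm of the polynomial $W(\cdot+y_i)$ tends to infinity. Along a subsequence the normalized polynomials converge to a non-zero, non-negative polynomial, so $W(x+y_i)\to\infty$ for almost every $x$. Thus $m_{y_i}(B_r(y_i))\to0$ for each $r$, and \eqref{frost} controls the remaining mass.
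\end{proof}

\begin{proof}[Proof of Proposition \ref{free}]
(i) For $\sigma\in\X$, the function $U_\sigma-\log\jb x$ is bounded by Lemma \ref{pot}. Since $2\beta>d(P)$, it follows that $\tau:=T\sigma$ is well defined and lies in $\X$. As $\log(\tau e^W)=-2\beta U_\sigma+\mathrm{const}$, we find
\[
F(\sigma)-F(\tau)=H(\sigma|\tau)-\beta\,\mathcal I(\sigma-\tau,\sigma-\tau).
\]
Now
\begin{equation}\label{frull}
-2\log|z|=\int_0^\infty\big(e^{-t|z|^2}-e^{-t}\big)\frac{dt}t,
\end{equation}
Gaussian kernels are positive definite, and $\int(\sigma-\tau)dx=0$. Hence $\mathcal I(\sigma-\tau,\sigma-\tau)\le0$. Finally $H(\sigma|\tau)>0$ unless $\sigma=\tau$.

(ii) For $\sigma\in\X$ we have
\begin{equation}\label{FH}
F(\sigma)=\int H(\sigma|m_y)\,d\sigma(y).
\end{equation}
The right-hand side makes sense for every probability measure, and its integrand is uniformly bounded from below. If it is finite, then $H(\sigma|m_y)<\infty$ for some $y$. By \eqref{DV} and \eqref{frost}, $\log|x-y|$ is then $\sigma$-integrable, and so $\sigma\in\X$.

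If $\sigma_i\to\sigma$ weakly, Skorokhod's theorem provides random vectors $Y_i\to Y$ almost surely, with laws $\sigma_i$ and $\sigma$. By Fatou's lemma,
\[
\liminf F(\sigma_i)=\liminf\E H(\sigma_i|m_{Y_i})\ge\E H(\sigma|m_Y).
\]
This proves (ii).

(iii) By \eqref{FH} there are points $y_i$ with $H(\sigma_i|m_{y_i})\le C$, hence $m_{y_i}(\rn)\ge e^{-C}$. By Lemma \ref{escape} we can make $(y_i)$ bounded by translating along $L_P$. Then \eqref{DV} and \eqref{frost} bound $\int|\log|x-y_i||\,d\sigma_i$, which gives tightness.
\end{proof}

\section{Gaussian mixtures and proof of Propositions \ref{GM} and \ref{mono}}\label{mixtures}

In this section \eqref{quad} holds and $K_t(x):=e^{-t|x|^2}$. By \eqref{frull}, for $\sigma\in\X$,
\begin{equation}\label{heat}
-2\big(U_\sigma(x)-U_\sigma(0)\big)=\int_0^\infty\big(K_t*\sigma(x)-K_t*\sigma(0)\big)\frac{dt}t .
\end{equation}
Let $\rho$ be a solution of \eqref{mf}.

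\begin{lem}\label{der}
All derivatives of $\rho$ lie in $L^1\cap L^\infty$, and all derivatives of $U_\rho$ of positive order are bounded.
\end{lem}

\begin{proof}
Write $\nabla U_\rho=\frac x{|x|^2}*\rho$. Split the kernel into a compactly supported integrable part and a smooth part with bounded derivatives. This shows that if the derivatives of $\rho$ of order at most $j$ are bounded, then so are those of $U_\rho$ of order $1,\dots,j+1$. Differentiating \eqref{mf}, and using $|\nabla W|^2\le CW$ and Lemma \ref{decay}, we then get $|\partial^\gamma\rho|\le Ce^{-W/2}\jb x^{-2\beta}$ for $|\gamma|\le j+1$. This bound is integrable, and we conclude by induction.
\end{proof}

The next lemma uses moving planes, as in \cite{Lin}, in the integral form of \cite{CLO}.

\begin{lem}\label{planes}
After a translation along $L_P$, for every $j$ the function $\rho$ is even in $x_j$ and $\partial_j\rho\le0$ for $x_j>0$.
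\end{lem}

\begin{proof}
Fix $j$. Let $\Sigma_\lambda=\{x_j>\lambda\}$, let $x^\lambda$ be the reflection of $x$ in $\partial\Sigma_\lambda$, and set $w_\lambda(x)=\log\rho(x)-\log\rho(x^\lambda)$ on $\Sigma_\lambda$. Then
\begin{equation}\label{w}
w_\lambda(x)=-4a_j\lambda(x_j-\lambda)+2\beta\int_{\Sigma_\lambda}\kappa_\lambda(x,y)\big(\rho(y)-\rho(y^\lambda)\big)dy,
\end{equation}
where
\[
0<\kappa_\lambda(x,y):=\log\frac{|x^\lambda-y|}{|x-y|}\le\log\big(1+2(y_j-\lambda)\big)+\log^+\frac1{|x-y|}.
\]
Call $\lambda$ admissible if $a_j\lambda\ge0$, and let $E_\lambda=\{x\in\Sigma_\lambda:w_\lambda(x)>0\}$. We have $\rho(y)-\rho(y^\lambda)\le\rho(y)\min(1,w^+_\lambda(y))$. So for admissible $\lambda$ the function $w_\lambda^+$ is bounded, and
\[
\|w_\lambda^+\|_\infty\le2\beta\|w_\lambda^+\|_\infty\Big(\int_{E_\lambda}\log\big(1+2(y_j-\lambda)\big)\rho\,dy+C\|\rho\|_{L^2(E_\lambda)}\Big).
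\]
Since $\rho$ is bounded and $\rho\log\jb y\in L^1$, we get $w_\lambda\le0$ as soon as $\int_{E_\lambda}\rho\,dy$ is small enough, uniformly for $\lambda$ bounded from below. In particular this holds for all large $\lambda$.

Let $\lambda_0$ be the infimum of the admissible $\lambda$ such that $w_{\lambda'}\le0$ for all $\lambda'\ge\lambda$. It is finite, because the integrable function $\rho$ cannot be monotone in $x_j$ on all of $\rn$. By \eqref{w}, either $w_{\lambda_0}<0$ in $\Sigma_{\lambda_0}$, or $w_{\lambda_0}\equiv0$ and $a_j\lambda_0=0$. In the first case $\int_{E_\lambda}\rho\,dy\to0$ as $\lambda\uparrow\lambda_0$, so no admissible value can lie below $\lambda_0$.

If $a_j=0$, we must therefore have $w_{\lambda_0}\equiv0$, and we translate so that $\lambda_0=0$. If $a_j>0$, both cases give $\lambda_0=0$, so $w_0\le0$. The same argument in the opposite direction gives $w_0\equiv0$. Monotonicity follows from $w_\lambda\le0$ for all $\lambda\ge0$.
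\end{proof}

On smooth functions which are even in each variable, consider the commuting derivations
\[
D_l:=-\frac1{2x_l}\partial_l=-\frac\partial{\partial(x_l^2)},
\]
and set $A_\gamma:=x^\gamma D^\gamma$ for $\gamma\in\mathbb N^n$. Let $\Omega:=(0,\infty)^n$. With $I_\nu$ the modified Bessel function, define
\[
p_r(t,x,y):=\sqrt{4\pi txy}\;e^{-t(x^2+y^2)}I_{r-\frac12}(2txy),\qquad r\in\mathbb N,\quad t,x,y>0 .
\]
We have $p_0,p_1=e^{-t(x-y)^2}\pm e^{-t(x+y)^2}$, and $I_\nu(z)$ is strictly decreasing in $\nu>0$ for $z>0$ \cite[\S10.37]{DLMF}. Hence
\begin{equation}\label{order}
p_0>p_1>p_2>\dots>0 .
\end{equation}

\begin{lem}\label{bessel}
Let $g$ be smooth and even in each variable. Then $\|A_\gamma g\|_\infty\le C_\gamma\|\partial^\gamma g\|_\infty$. If $g$ and all its derivatives are bounded, then for $x\in\Omega$
\[
A_\gamma(K_t*g)(x)=\int_\Omega\prod_lp_{\gamma_l}(t,x_l,y_l)\,A_\gamma g(y)\,dy .
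\]
\end{lem}

\begin{proof}
It suffices to treat one variable, where $A_{r+1}=-\frac12(\partial_x-\frac rx)A_r$. For $r\ge1$ the function $\phi=A_rg$ vanishes at $0$, so $\phi(x)/x=\int_0^1\phi'(\theta x)d\theta$. Induction on $r$ then gives $\|\partial^iA_rg\|_\infty\le C\|\partial^{i+r}g\|_\infty$ for all $i$.

The identity is clear for $r=0$. The relations $I_\nu'-\frac\nu zI_\nu=I_{\nu+1}$ and $I_{\nu+1}'+\frac{\nu+1}zI_{\nu+1}=I_\nu$ give
\[
\Big(\partial_x-\frac rx\Big)p_r=2ty\,p_{r+1}-2tx\,p_r=-\Big(\partial_y+\frac ry\Big)p_{r+1}.
\]
An integration by parts now leads from $r$ to $r+1$. There is no boundary term, because $p_{r+1}$ vanishes at $y=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{GM}]
Translate $\rho$ as in Lemma \ref{planes} and let $f=\log\rho$. We prove by induction on $|\gamma|\ge1$ that $A_\gamma f\ge0$ in $\Omega$. For $|\gamma|=1$ this is Lemma \ref{planes}.

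By Lemma \ref{der}, each derivative of $K_t*\rho$ of positive order is $O(\min(t^{1/2},t^{-n/2}))$. So we may differentiate \eqref{heat} under the integral. With Lemma \ref{bessel} we get, for $\gamma\ne0$,
\begin{equation}\label{Af}
A_\gamma f(x)=-A_\gamma W(x)+\beta\int_0^\infty\!\!\int_\Omega\prod_lp_{\gamma_l}(t,x_l,y_l)\,A_\gamma\rho(y)\,dy\,\frac{dt}t .
\end{equation}
Introduce the positive symmetric kernels
\[
\mathcal K_\gamma(x,y):=\beta\int_0^\infty\prod_lp_{\gamma_l}(t,x_l,y_l)\frac{dt}t .
\]
Let $|\gamma|\ge2$ and pick $j$ with $\gamma_j\ge1$. The function $\psi:=A_{e_j}f=-\frac12\partial_jf$ is non-negative and not identically zero in $\Omega$. By \eqref{Af} it satisfies
\begin{equation}\label{psi}
\psi=a_jx_j+\int_\Omega\mathcal K_{e_j}(\cdot,y)\rho\psi\,dy .
\end{equation}
So $\psi>0$ in $\Omega$. Moreover $\rho\psi\in L^1$ by Lemma \ref{der}.

Let $q:=A_\gamma f$. Since $A_\gamma W=0$, we have $q=-2\beta A_\gamma U_\rho$, which is bounded by Lemmas \ref{der} and \ref{bessel}. By the chain rule, $A_\gamma\rho/\rho$ equals $q$ plus a sum of products of terms $A_{\gamma'}f$ with $1\le|\gamma'|<|\gamma|$. By the inductive hypothesis, $A_\gamma\rho\ge\rho q\ge-\rho q^-$, where $q^-=\max(-q,0)$. Thus \eqref{Af} yields
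\[
q^-\le\int_\Omega\mathcal K_\gamma(\cdot,y)\rho q^-dy .
\]
By \eqref{order} we have $\mathcal K_\gamma<\mathcal K_{e_j}$ off the diagonal. If $q^-\not\equiv0$ in $\Omega$, we multiply by $\rho\psi$, integrate, and use \eqref{psi}:
\[
\int_\Omega\rho\psi q^-\le\iint_{\Omega\times\Omega}(\rho\psi)(x)\mathcal K_\gamma\,(\rho q^-)(y)<\iint_{\Omega\times\Omega}(\rho\psi)(x)\mathcal K_{e_j}(\rho q^-)(y)\le\int_\Omega\rho\psi q^-<\infty .
\]
This is a contradiction, and the induction is complete.

By the chain rule again, $D^\gamma\rho\ge0$ for all $\gamma$. That is, $\rho$ is a completely monotone function of $(x_1^2,\dots,x_n^2)$. By Bernstein's theorem in several variables \cite[Theorem 4.2.1]{Bo},
\[
\rho(x)=\int_{[0,\infty)^n}e^{-\sum_lh_lx_l^2}\,d\omega(h)
\]
for a positive measure $\omega$. Since $\int\rho\,dx=1$, the measure $\omega$ is carried by $(0,\infty)^n$ and $\rho$ is a Gaussian mixture.
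\end{proof}

For Proposition \ref{mono} we use the following correlation inequality.

\begin{lem}[Holley; Theorem 4.8 in \cite{GHM}]\label{holley}
Let $\mu^1,\mu^2$ be strictly positive probability measures on the subsets of $\{1,\dots,M\}$. Suppose that
\[
\frac{\mu^1(S^1\cup\{i\})}{\mu^1(S^1)}\le\frac{\mu^2(S^2\cup\{i\})}{\mu^2(S^2)}\qquad\text{whenever }S^1\subset S^2\text{ and }i\notin S^2 .
\]
Then there are random sets with laws $\mu^1,\mu^2$ such that the first is contained in the second.
\end{lem}

The idea of combining Gaussian mixtures with this inequality is borrowed from the theory of gradient fields. There, mixtures lead to random conductance models \cite{BK,BS}, whose monotonicity was established by Buchholz \cite{Bu}.

\begin{proof}[Proof of Proposition \ref{mono}]
A direct computation gives
\[
K_t*\Gamma_h(x)=\prod_l\Big(1+\frac t{h_l}\Big)^{-1/2}e^{-g_l(t,h)x_l^2},\qquad g_l(t,h):=\frac{th_l}{t+h_l}.
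\]
Fix $b\in(0,\infty)^n$ with $b\ge a$, and let $W_b=\sum_lb_lx_l^2$.

\emph{Step 1: finite products.} Let $p>0$, and for $i=1,\dots,M$ let $t_i>0$ and $h^1_i\le h^2_i$ be given in $(0,\infty)^n$. Let $\tau^j$ be the density proportional to
\begin{equation}\label{prod}
e^{-W_b}\prod_{i=1}^M\big(1+p\,K_{t_i}*\Gamma_{h^j_i}\big).
\end{equation}
We claim that $\tau^1\preceq\tau^2$. Expanding the product over subsets $S$ gives $\tau^j=\sum_S\mu^j(S)\Gamma_{\eta^j(S)}$, where
\[
\eta^j(S)=b+\sum_{i\in S}g(t_i,h^j_i),\qquad
\mu^j(S)\propto p^{|S|}\prod_l\Big[\eta^j_l(S)\prod_{i\in S}\Big(1+\frac{t_i}{h^j_{i,l}}\Big)\Big]^{-1/2}.
\]
If $S^1\subset S^2$, then $\eta^1(S^1)\le\eta^2(S^2)$. Since $(1+t/h_l)g_l(t,h)=t$, for $i\notin S$ we have
\[
\frac{\mu^j(S\cup\{i\})}{\mu^j(S)}=p\prod_l\Big(1+\frac{t_i}{h^j_{i,l}}+\frac{t_i}{\eta^j_l(S)}\Big)^{-1/2}.
\]
This is increasing in both $h^j_i$ and $\eta^j(S)$. So Lemma \ref{holley} applies, and it proves the claim.

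\emph{Step 2: passage to the limit.} Write $\sigma^j=\E\Gamma_{h^j}$ with $h^1\le h^2$. For $\varepsilon\in(0,1)$ let $\Lambda$ be the product of $\beta\,dt/t$ on $[\varepsilon,1/\varepsilon]$ with the law of $(h^1,h^2)$, and let $|\Lambda|$ be its mass. Choose points $(t_i,h^1_i,h^2_i)$, with $h_i^1\le h_i^2$, whose empirical measures converge weakly to $\Lambda/|\Lambda|$. Take $p=|\Lambda|/M$. The functions \eqref{prod} are bounded by $e^{|\Lambda|-W_b}$, and as $M\to\infty$ they converge pointwise to $e^{-W_b+v^j_\varepsilon}$, where
\[
v^j_\varepsilon:=\beta\int_\varepsilon^{1/\varepsilon}K_t*\sigma^j\,\frac{dt}t .
\]
Next, $v^j_\varepsilon-v^j_\varepsilon(0)\le0$, and by \eqref{heat} this difference converges to $-2\beta(U_{\sigma^j}-U_{\sigma^j}(0))$ as $\varepsilon\to0$. Finally, $e^{-W_b-2\beta U_{\sigma^j}}$ increases to the integrable function $e^{-W-2\beta U_{\sigma^j}}$ as $b\downarrow a$.

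In each of these three limits the normalized densities converge in $L^1$ by dominated convergence. Applying Lemma \ref{closed} three times gives $T\sigma^1\preceq T\sigma^2$.
\end{proof}

\section{Negative curvature and proof of Theorem \ref{T3}}

We keep the notation $\beta,W,\rho,U_\sigma,H$, but $W$ is now an arbitrary polynomial. Set
\[
G(x,y):=\log\frac{\jb x\jb y}{|x-y|}\ge0,\qquad G\sigma:=\int G(\cdot,y)\,d\sigma(y),\qquad J(\sigma):=\int G\sigma\,d\sigma,
\]
and $\nu:=e^{-W}\jb x^{2\beta}$, $\ell:=1+\log\jb x$. For a density $\rho$ we have $G\rho=\log\jb x-U_\rho$. So the solutions of \eqref{neg} with data $(P,V)$ correspond to the densities with
\begin{equation}\label{mfneg}
\rho=c\,\nu\,e^{-2\beta G\rho}\quad\text{for some }c>0 .
\end{equation}

\emph{Step 1: necessity of $2\beta\le s(P)$.} This and Step 2 are close to \cite[Section 2]{HYZ}. Let $\rho$ solve \eqref{mfneg}, let $N=\deg W$, and let $B(x)$ be the ball with center $x$ and radius $\jb x^{-N}$. The oscillation of $W$ on $B(x)$ is bounded uniformly in $x$. The mean of $G(\cdot,y)$ over $B(x)$ is at most $C\ell(x)$ uniformly in $y$, by \eqref{elem}, and for fixed $y$ it stays bounded as $|x|\to\infty$. By dominated convergence, the mean of $G\rho$ over $B(x)$ is $o(\log|x|)$. Jensen's inequality then gives, for each $\varepsilon>0$,
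\[
e^{-W(x)}\jb x^{2\beta-\varepsilon}\le\frac{C_\varepsilon}{|B(x)|}\int_{B(x)}\rho\,dy .
\]
The right-hand side is integrable in $x$ by Fubini's theorem. Hence $2\beta\le s(P)$.

From now on we assume $2\beta\le s(P)$. By Lemma \ref{hiro}, $W$ is bounded from below, the measure $\nu_0:=\nu\ell^{-n-1}dx$ is finite, and $\nu\in L^1$ exactly when $2\beta<s(P)$. The condition $\nu\in L^1$ is \eqref{int}.

\emph{Step 2: asymptotics.} A solution satisfies $\rho\le c\nu\le C\jb x^{2\beta}$. Let $R_\rho$ be as in Lemma \ref{pot}. Splitting the integral at $|x-y|=|x|^{-2\beta}$, we get
\[
R_\rho(x)\le o(1)+2\beta\log|x|\int_{B_1(x)}\rho\,dy .
\]
Thus $U_\rho=(1+o(1))\log|x|$ by Lemma \ref{pot}. If $2\beta<s(P)$, then $\jb x^\varepsilon\rho\in L^1$ for some $\varepsilon>0$. So $R_\rho\to0$, and Lemma \ref{pot} gives \eqref{asym}. If $2\beta=s(P)$, then \eqref{int} fails, and so does \eqref{asym}.

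\emph{Step 3: existence.} For a measure $\sigma$ of mass at most $1$, let $\theta(\tau):=\sigma(\{\log\jb x>\tau\})$. Since $G\ge\min(\log\jb x,\log\jb y)-\log2$, we have $\int_0^\infty\theta^2d\tau\le J(\sigma)+1$. Hence, for $\tau_0\ge0$,
\begin{equation}\label{tail}
\int\log^+\frac\ell{1+\tau_0}\,d\sigma=\int_{\tau_0}^\infty\frac{\theta(\tau)}{1+\tau}d\tau\le\Big(\frac{J(\sigma)+1}{1+\tau_0}\Big)^{1/2}.
\end{equation}
On probability measures with $J<\infty$, consider
\[
\Phi(\sigma):=H(\sigma|\nu_0)-(n+1)\int\log\ell\,d\sigma+\beta J(\sigma).
\]
By \eqref{tail}, $\Phi$ is bounded from below and $J$ is bounded along a minimizing sequence. By \eqref{tail} again, such a sequence is tight and $\log\ell$ is uniformly integrable along it. As $H$ and $J$ are lower semicontinuous, $\Phi$ has a minimizer, which is a density $\rho$.

Let $\tilde\nu:=\nu e^{-2\beta G\rho}$, and let $\sigma$ be the normalized restriction of $\tilde\nu$ to $B_r$. It is bounded, and $\int\sigma\,G\rho\,dx<\infty$. We compare $\rho$ with $(1-t)\rho+t\sigma$, use the convexity of $H$, and let $t\downarrow0$. This gives
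\[
-\infty<\int\rho\log\frac\rho{\tilde\nu}\,dx\le\int\sigma\log\frac\sigma{\tilde\nu}\,dx=-\log\int_{B_r}\tilde\nu\,dx .
\]
Letting $r\to\infty$, we find $Z:=\int\tilde\nu\,dx<\infty$ and $H(\rho\,|\,\tilde\nu/Z)\le0$. So $\rho=\tilde\nu/Z$, which is \eqref{mfneg}.

\emph{Step 4: uniqueness.} Let $\rho$ be any solution. Distinguishing whether or not $\beta G\rho\ge(n+1)\log\ell$, we obtain from \eqref{mfneg}
\[
\rho\,G\rho\le C\nu\ell^{-n-1}+C\rho\log\ell .
\]
For $\rho_r:=\rho1_{B_r}$, this and \eqref{tail} give $J(\rho_r)\le C+C(J(\rho_r)+1)^{1/2}$, with $C$ independent of $r$. Since $J(\rho_r)$ is finite, we conclude that $J(\rho)<\infty$.

If $\hat x\in S^n$ denotes the stereographic image of $x$, then
\[
G(x,y)=\sum_{i\ge1}\frac1{2i}\Big(\frac{1+\hat x\cdot\hat y}2\Big)^i
\]
is a sum of non-negative, positive definite kernels. So two solutions $\rho^1,\rho^2$ have finite mutual energy, and $J(\rho^1-\rho^2)\ge0$. By \eqref{mfneg},
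\[
0\le\int(\rho^1-\rho^2)\log\frac{\rho^1}{\rho^2}\,dx=-2\beta J(\rho^1-\rho^2)\le0 .
\]
Hence $\rho^1=\rho^2$. \qed

\appendix
\section{Appendix}

\subsection{Logarithmic potentials}

\begin{lem}\label{pot}
For a density $\sigma$ let $R_\sigma(x):=\int\log^+\frac1{|x-y|}\sigma(y)dy$. Then $U_\sigma+R_\sigma$ is locally bounded and equals $(1+o(1))\log|x|$ at infinity. If $\sigma\log\jb y\in L^1$, then $U_\sigma+R_\sigma-\log\jb x$ is bounded and has a limit at infinity. If $\sigma\log^+\sigma\in L^1$, then $R_\sigma$ is bounded.
\end{lem}

\begin{proof}
We have $U_\sigma+R_\sigma=\int\log\frac{\max(1,|x-y|)}{\jb y}\sigma(y)dy$, and
\begin{equation}\label{elem}
\Big|\log\frac{\max(1,|x-y|)}{\jb y}\Big|\le\log(2\jb x),\qquad
\Big|\log\frac{\max(1,|x-y|)}{\jb x}\Big|\le\log(2\jb y).
\end{equation}
The first two assertions follow by dominated convergence. The last follows from $\sigma\log\frac1{|x-y|}\le\sigma\log^+\sigma+\frac1{|x-y|}$ on $B_1(x)$.
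\end{proof}

\begin{proof}[Proof of Lemma \ref{decay}]
We use the argument of Brezis and Merle \cite{BM}. By Lemma \ref{pot}, $\rho\le Ce^{2\beta R_\rho}$. Let $\delta=\int_{B_2(x)}\rho\,dy$, which tends to $0$ as $|x|\to\infty$. For $z\in B_1(x)$, Jensen's inequality gives
\[
e^{6\beta R_\rho(z)}\le\frac1\delta\int_{B_2(x)}\max\big(1,|z-y|^{-6\beta\delta}\big)\rho(y)dy .
\]
So $\|\rho\|_{L^3(B_1(x))}\le C$ for large $|x|$. By interpolation, $R_\rho(x)\le C\|\rho\|_{L^2(B_1(x))}\to0$. Now Lemma \ref{pot} gives $\rho\le C_\varepsilon e^{-W}\jb x^{-2\beta+\varepsilon}$ for all $\varepsilon>0$. Since $2\beta>d(P)$, we get $\rho\log\jb x\in L^1$, and Lemma \ref{pot} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{poho}]
By \eqref{mf}, $-\nabla\rho=\rho\nabla W+2\beta\rho\int\frac{x-y}{|x-y|^2}\rho(y)dy$. Let $\chi$ be a smooth, radially non-increasing cut-off equal to $1$ near $0$, and let $X=\chi(x/r)\Pi x$. Testing with $X$ and symmetrizing gives
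\[
\int\rho\operatorname{div}X\,dx=\int(X\cdot\nabla W)\rho\,dx+\beta\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\rho(x)\rho(y)\,dxdy .
\]
The Lipschitz constant of $X$ does not depend on $r$. We let $r\to\infty$, using monotone convergence for the positive part of $\Pi x\cdot\nabla W$ and dominated convergence for all other terms.
\end{proof}

\subsection{Some lemmas on polynomials}

\begin{lem}\label{dP}
Let $P$ be a non-constant polynomial bounded from below. Then $d(P)\le n-1$. If $P\to\infty$ on $L_P^\perp$, then $d(P)=n-k(P)$. This is the case when $P$ is convex.
\end{lem}

\begin{proof}
Assume $W=nP\ge0$ and let $N=\deg W$. Choose a direction in which the top-degree part of $W$ does not vanish. On all lines with this direction, $W$ has degree $N$ and the same leading coefficient. Factoring it, we see that $\{W\le t\}$ has length at most $Ct^{1/N}$ on each line. So the integrals of $e^{-W}$ over these lines are uniformly bounded, and $d(P)\le n-1$.

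If $P\to\infty$ on $L_P^\perp$, then $P\ge c|x|^\delta-C$ there for some $c,\delta>0$ \cite{Go}. Thus $e^{-W}$ is integrable on $L_P^\perp$, and $d(P)=\dim L_P$.

If $P$ is convex and has an unbounded sublevel set in $L_P^\perp$, then there is a non-zero $\xi\in L_P^\perp$ such that $t\mapsto P(x+t\xi)$ is non-increasing for every $x$. A non-increasing polynomial which is bounded from below is constant. So $\xi\in L_P$, a contradiction.
\end{proof}

The next fact is classical, see \cite[Section 10.2]{Ho}.

\begin{lem}\label{orbit}
If the coefficients of $P(\cdot+y_i)$ are bounded, then so is $\dist(y_i,L_P)$.
\end{lem}

\begin{proof}
Let $P=P_0+\dots+P_N$ be the decomposition into homogeneous parts. Let $L_j$ be the space of $\xi$ with $\xi\cdot\nabla P_l\equiv0$ for all $l\ge j$, so that $L_{N+1}=\rn$ and $L_1=L_P$. If $y_i\in L_{j+1}$, the part of degree $j-1$ of $P(\cdot+y_i)$ is $P_{j-1}+y_i\cdot\nabla P_j$. Hence $\dist(y_i,L_j)$ is bounded. Replacing $y_i$ by its projection onto $L_j$ preserves the hypothesis, and we conclude by descending induction on $j$.
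\end{proof}

\begin{lem}\label{hiro}
If $s^*:=s(P)>-\infty$, then $P$ is bounded from below. If moreover $s^*<\infty$, then
\[
\int e^{-W}\jb x^{s^*}dx=\infty,\qquad\int e^{-W}\jb x^{s^*}(1+\log\jb x)^{-n-1}dx<\infty .
\]
\end{lem}

\begin{proof}
The oscillation of $W$ on the ball with center $x$ and radius $\jb x^{-\deg W}$ is uniformly bounded. So $s^*>-\infty$ implies $W\ge-C(1+\log\jb x)$. The function $r\mapsto\min_{|x|\le r}W$ is semialgebraic, hence either bounded or of power growth. It is therefore bounded, and we may assume $W\ge1$.

We apply Hironaka's resolution theorem (see \cite{At}) on $\R P^n$ to the hyperplane at infinity and to the homogenizations of $W$ and $1+|x|^2$. It provides finitely many analytic changes of variables $x=x(z)$, $z\in(0,1)^n$, whose images cover $\rn$ up to a null set and on each of which
\[
W\asymp z^{-p},\qquad\jb x\asymp z^{-q},\qquad|\det Dx|\asymp\prod_iz_i^{b_i-1}.
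\]
Here $p,q,b\in\R^n$, and $\asymp$ means comparability up to constants. We have $p,q\ge0$ because $W,\jb x\ge1$.

The integral $\int_{(0,1)^n}\exp(-cz^{-p})\prod_iz_i^{b_i-sq_i-1}dz$, with $c>0$, converges if and only if $b_i>sq_i$ for all $i$ with $p_i=0$. For sufficiency, use $\exp(-cz^{-p})\le C_Mz^{Mp}$ with $M$ large. For necessity, restrict all variables but $z_i$ to $[\frac12,1)$.

These conditions are open in $s$, so the first integral in the statement diverges. At $s=s^*$ they can fail only through equalities $b_i=s^*q_i$ with $q_i>0$. Summing over those indices $i$, we have $1+\log\jb x\ge c(1+\sum_i|\log z_i|)$. Since $(1+t_1+\dots+t_m)^{-n-1}$ is integrable on $(0,\infty)^m$ for $m\le n$, the second integral converges.
\end{proof}

\end{document}
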